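\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\on}{\operatorname}

\begin{document}
\title{Commuting varieties of classical graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give product formulas for the number of commuting pairs in every classical graded Lie algebra over a finite field of odd characteristic, and for the number of pairs of commuting symmetric matrices over any finite field. For Vinberg's type I gradings we decide when the commuting scheme is irreducible, and show that it is then reduced, normal and Cohen--Macaulay.
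\end{abstract}

\maketitle

\section{Introduction}

In~\cite{FF} Feit and Fine showed that pairs of commuting matrices over a finite field are counted by an infinite product. Fulman and Guralnick~\cite{FG} found such products for unitary and symplectic Lie algebras, and May and Yang~\cite{MY} studied the symplectic case in characteristic $2$. Among graded Lie algebras, the inner gradings of $\mathfrak{gl}_N$ are covered by work on quivers~\cite{Mo,BSV}. We know of no formula for the remaining classical gradings, not even for pairs of commuting symmetric matrices. In this paper we solve the counting problem for all of them. We also study the geometry of the varieties being counted. The commuting variety of a reductive Lie algebra is irreducible by Richardson~\cite{R}. For involutions this may fail, and the irreducible cases were determined in a series of papers, see~\cite{P,SY,PY,B1}. For stable, locally free gradings of any order, the commuting scheme is an irreducible reduced complete intersection~\cite{P}, and its normality is decided in~\cite{B2}. We settle the irreducibility question for all gradings of Vinberg's type I, with no assumption of stability or local freeness.

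We fix some notation. Let $\Lg=\bigoplus\Lg_i$ be the grading of a reductive Lie algebra by the eigenspaces of a finite order automorphism. We write $\Lk=\Lg_0$, and $K$ for a group with Lie algebra $\Lk$ acting on the $\Lg_i$. The commuting scheme is
\[
\fC=\{(x,y)\in\Lg_1\times\Lg_{-1}\mid[x,y]=0\}.
\]
It is the zero fiber of the moment map on $T^*\Lg_1$, so its points form the union of the conormal bundles of the $K$-orbits. For an involution it is the commuting scheme of the symmetric pair. Let $\fC^{nil}\subset\fC$ be the locus where $x$ and $y$ are both nilpotent. Superscripts, as in $\Lk^x$ or $\Lk^{x,y}$, denote centralisers.

Our first result (Theorem~\ref{thm-count}) expresses $|\fC(\bF_q)|$ and $|\fC^{nil}(\bF_q)|$, for $q$ odd, as coefficients of explicit infinite products. For symmetric matrices we allow all $q$ (Theorem~\ref{thm-sym}). For example, when $n$ is odd, the number of pairs of commuting symmetric $n\times n$ matrices over $\bF_q$ is $|Sp_{n-1}(\bF_q)|$ times the coefficient of $u^n$ in
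\[
\prod_{\ell\geq1}\Big(\frac1{1-q^{\ell+1}u^\ell}\prod_{j\geq0}\frac1{1-q^{2\ell-1-2j}u^{2\ell}}\Big).
\]
Our second result (Theorem~\ref{thm-geo}) classifies the type I gradings for which $\fC$ is irreducible, and shows that $\fC$ is then reduced, normal and Cohen--Macaulay. It applies to all the symmetric pairs $(\mathfrak{so}_{a+b},\mathfrak{so}_a\oplus\mathfrak{so}_b)$. We do not decide irreducibility in the other types, and we do not treat exceptional gradings or triality.

Section~\ref{sec-pre} describes the gradings by quivers and collects some sums over finite classical groups. Section~\ref{sec-orb} classifies the orbits and computes the contribution of their centralisers. The counting formulas are proved in Section~\ref{sec-count}, and Section~\ref{sec-geo} is devoted to the geometry in type I.

\section{Preliminaries}\label{sec-pre}

\subsection{Classical graded Lie algebras}\label{ssec-gla}
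We work over a field of characteristic different from $2$. Consider the cyclic quiver with vertex set $\bZ/m\bZ$, $m\geq1$. We label the arrow $i\to i+1$ by $i+\frac12$, and call the elements of $\frac12\bZ/m\bZ$ \emph{positions}. Let $V=\bigoplus V_i$ be a graded vector space with dimension vector $\bd=(d_i)$, and put $\delta=(1,\ldots,1)$.

{\bf Type A.} Here $K=\prod GL(V_i)$, and $\Lg_{\pm1}$ consists of all operators of degree $\pm1$.

{\bf Types I, II, III.} Fix a reflection $\sigma(p)=c-p$, $c\in\bZ$, and signs $s(p)=s(\sigma p)\in\{\pm1\}$ for all positions $p$. Put $\eta_i=s(i)s(i+\frac12)$. Let $B$ be a non-degenerate bilinear form on $V$ such that
\begin{equation}\label{eq-B}
B(V_i,V_j)=0\text{ unless }j=\sigma i,\qquad B(v,w)=s(i)B(w,v)\text{ for }v\in V_i.
\end{equation}
Then $K$ is the group of graded isometries of $V$. The space $\Lg_1$ (resp. $\Lg_{-1}$) consists of the operators $x$ of degree $1$ (resp. $y$ of degree $-1$) such that
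\begin{equation}\label{eq-x}
B(xv,w)=\eta_iB(v,xw),\ v\in V_i\qquad(\text{resp. }B(yv,w)=\eta_iB(v,yw),\ v\in V_{i+1}).
\end{equation}
The reflection fixes exactly two positions. A fixed vertex with sign $+$ (resp. $-$) gives a factor $O(V_i)$ (resp. $Sp(V_i)$) of $K$. In the first case we call the vertex \emph{orthogonal}. A fixed arrow with sign $+$ (resp. $-$) gives a summand $S^2V_i^*$ (resp. $\wedge^2V_i^*$) of $\Lg_1$. Each remaining $\sigma$-orbit of vertices gives a factor $GL(V_i)$, and each remaining $\sigma$-orbit of arrows gives a summand $\on{Hom}(V_i,V_{i+1})$. The type is I, II or III according as the signs of the two fixed positions are $(+,+)$, $(-,-)$ or $(+,-)$. We write $\kappa$ for the product of these two signs, so that $\kappa=\prod_i\eta_i$.

By Vinberg~\cite{V}, every finite order automorphism of $\mathfrak{gl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$ that comes from the classical group gives a representation of $\Lk$ on $\Lg_1$ of one of these forms. See~\cite{Y} and~\cite[\S2]{X} for the quiver descriptions. When $m=1$, type I gives symmetric matrices, and type III gives the ungraded algebras $\mathfrak{so}_N$ and $\mathfrak{sp}_N$.

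Put $e(\bd)=\dim\Lk-\dim\Lg_1$. In type A we have $e(\bd)=\frac12\sum(d_i-d_{i+1})^2$. In the other types
\[
e(\bd)=\frac14\sum_i(d_i-d_{i+1})^2-\frac12\sum_{p=\sigma p}s(p)\,d_{\lfloor p\rfloor}.
\]
In all types it follows that
\begin{equation}\label{eq-add}
e(\bd+n\delta)=e(\bd)+e(n\delta).
\end{equation}
The trace form is non-degenerate on $\Lk$ and identifies $\Lg_{-1}$ with $\Lg_1^*$. Hence $\Lg_{-1}^x=[\Lk,x]^\perp$ for $x\in\Lg_1$, and
\begin{equation}\label{eq-conormal}
\dim\Lg_{-1}^x=\dim\Lk^x-e(\bd).
\end{equation}

\subsection{Euler products}
We write $(a;p)_\infty=\prod_{j\geq0}(1-ap^j)$. With $f$ running over the monic irreducible polynomials in $\bF_q[t]$, we have
\begin{equation}\label{eq-zeta}
\prod_f\frac1{1-a^{\deg f}}=\frac1{1-qa},\qquad \zeta(a):=\prod_{f\neq t}\frac1{1-a^{\deg f}}=\frac{1-a}{1-qa}.
\end{equation}
We put
\[
D(a)=\prod_{j\geq0}\zeta(q^{-2j}a)=\frac{(a;q^{-2})_\infty}{(qa;q^{-2})_\infty}.
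\]
For $Q$ odd, let $\chi_Q$ be the quadratic character of $\bF_Q^*$. For $f\neq t$ of degree $d$, let $\chi(f)=\chi_q((-1)^df(0))$. This is the value of $\chi_{q^d}$ at a root of $f$. The constant term of a monic polynomial of given positive degree is equidistributed, so
\begin{equation}\label{eq-L}
\prod_{f\neq t}\big(1-\chi(f)a^{\deg f}\big)^{-1}=1.
\end{equation}

\subsection{Sums over finite classical groups}\label{ssec-fin}
Let $Q$ be odd. Choose $\gamma\in\bC$ with $\gamma^2=\chi_Q(-1)$. For a non-degenerate symmetric form $A$ of rank $k$ over $\bF_Q$, put $\omega(A)=\gamma^k\chi_Q(\det A)$. This invariant is multiplicative on orthogonal sums. For $k$ even it is $1$ if $A$ is split and $-1$ otherwise.

Let $\on{Tr}A$ be the trace of $A$ to a subfield. Modulo squares, its determinant is the norm of $\det A$ times the $k$-th power of the discriminant of the extension. Consequently
\begin{equation}\label{eq-tr}
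\omega(\on{Tr}A)=\omega(A)\text{ for $k$ even},\qquad \omega(\on{Tr}cA)=\chi_Q(c)^k\,\omega(\on{Tr}A)\text{ for }c\in\bF_Q^*.
\end{equation}

We consider four kinds of structures $A$ of rank $k$: a vector space over $\bF_Q$ (the \emph{linear} case), a Hermitian space for $\bF_{Q^2}/\bF_Q$, a symplectic space, and an orthogonal space. Let $G_A$ be the automorphism group and $\Lg_A$ its Lie algebra. Let $\pi(A)$ be the proportion of nilpotent elements among the self-adjoint operators, or among all operators in the linear case. Put
\[
\mu_1(A)=|\Lg_A(\bF_Q)|/|G_A(\bF_Q)|,\qquad \mu_{1/Q}(A)=\pi(A)\mu_1(A).
\]

\begin{lemma}\label{lem-fin}
Let $\beta\in\{1,1/Q\}$. The sum $\sum_A\mu_\beta(A)a^{\on{rank}A}$ over isomorphism classes is
\begin{align*}
&1/(\beta a;Q^{-1})_\infty&&\text{linear},\\
&1/(\beta a;-Q^{-1})_\infty&&\text{Hermitian},\\
&1/(\beta a^2;Q^{-2})_\infty&&\text{symplectic},\\
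&1/\big((1-\beta a)(\beta Q^{-2}a^2;Q^{-2})_\infty\big)&&\text{orthogonal}.
\end{align*}
In the orthogonal case we also have $\sum_A\omega(A)\mu_\beta(A)a^{\on{rank}A}=1/(\beta Q^{-1}a^2;Q^{-2})_\infty$.
\end{lemma}

\begin{proof}
Write $(p)_k=\prod_{j=1}^k(1-p^j)$. By the order formulas for the classical groups, the sum of $\mu_1(A)$ in rank $k$ is, respectively,
\[
1/(Q^{-1})_k,\qquad 1/(-Q^{-1})_k,\qquad 1/(Q^{-2})_{k/2}\ \ (k\text{ even}),\qquad 1/(Q^{-2})_{\lfloor k/2\rfloor}.
\]
The sum of $\omega(A)\mu_1(A)$ is $Q^{-k/2}/(Q^{-2})_{k/2}$ for $k$ even and $0$ for $k$ odd. Euler's identity $\sum a^k/(p)_k=1/(a;p)_\infty$ now gives the case $\beta=1$.

Let $\beta=1/Q$. In the linear and Hermitian cases $\pi(A)=Q^{-k}$, since $\mathfrak{gl}_k$ and $\mathfrak u_k$ have $Q^{k^2-k}$ nilpotent elements~\cite{Sp}.

In the other three sums, let $F_Q(a)$ (resp. $F'_Q(a)$) be the series obtained on replacing $|\Lg_A(\bF_Q)|$ in $\mu_1$ by the number of self-adjoint (resp. nilpotent self-adjoint) operators. These are the series for $\beta=1$ (resp. $\beta=1/Q$) after the substitution $a\mapsto Qa$ in the orthogonal case, or $a\mapsto a/Q$ in the symplectic case. The primary decomposition of a self-adjoint operator gives
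\[
F_Q(a)=\prod_gF'_{Q^{\deg g}}(a^{\deg g}),
\]
where $g$ runs over the monic irreducible polynomials over $\bF_Q$. For the sum weighted by $\omega$ this uses~\eqref{eq-tr}, which shows in particular that odd ranks contribute zero.

Taken for all $Q$, these identities determine the coefficients of the $F'_Q$ by induction on the degree. Now $F_Q$ is a product of factors $(1-Q^ia^j)^{-1}$. By~\eqref{eq-zeta}, the product of the corresponding factors $(1-Q^{i-1}a^j)^{-1}$ satisfies the identities. It therefore equals $F'_Q$.
\end{proof}

The last step is the power structure argument of~\cite{BM}. Nilpotent symmetric matrices were counted in~\cite{BGS}.

\section{Orbits and centralisers}\label{sec-orb}

In this section the ground field is $\bF_q$ with $q$ odd, or $\bC$. We describe the $K$-orbits in $\Lg_1$ by reducing forms modulo the radical. The method is that of~\cite{QSS}, see also~\cite{DW}. We give the proofs because we need to keep track of orders and discriminants.

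\subsection{Segments and bands}\label{ssec-ind}
Let $(M,x)$ be a representation of the cyclic quiver, and put $t=x^m$. There are two families of indecomposable representations.

A \emph{segment} has a basis $v_a,\ldots,v_b$ with $v_j\in M_j$, $xv_j=v_{j+1}$ for $j<b$, and $xv_b=0$. It is determined by its length and its \emph{center}, the position $(a+b)/2$.

The \emph{band} $N(f,\ell)$ is attached to a monic irreducible polynomial $f\neq t$ and an integer $\ell\geq1$. On it $x$ is invertible, and $t$ acts on each $M_i$ as a cyclic operator with minimal polynomial $f^\ell$. Its dimension vector is $\ell\deg(f)\delta$.

In both cases $\on{End}N$ is a commutative local ring. It contains a unique copy of its residue field $E_N$ over the ground field. For a segment $E_N$ is the ground field, and for a band it is generated by a root of $f$.

Assume from now on in this section that the type is I, II or III. An \emph{invariant pairing} on $M$ is a bilinear form satisfying the first conditions in~\eqref{eq-B} and~\eqref{eq-x}. Equivalently, it is a morphism $M\to M^\vee$, where $M_i^\vee=M_{\sigma i}^*$ and $x$ acts on $M_i^\vee$ by $\eta_i$ times its transpose. Since $\eta_{\sigma(i+1)}=s(i+1)s(i+\frac12)$, the rule
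\[
B^\dagger(v,w)=s(i)B(w,v),\qquad v\in M_i,
\]
defines an involution on invariant pairings. We call $B$ a \emph{form} if $B^\dagger=B$. Every invariant pairing satisfies $B(tv,w)=\kappa B(v,tw)$. A pair $(V,x)$ with $x\in\Lg_1$ is the same as a representation with a non-degenerate form.

\begin{lemma}\label{lem-ind}
{\rm(i)} A segment is self-dual if and only if its center $p$ is fixed by $\sigma$. It then has a non-degenerate invariant pairing with $B^\dagger=s(p)B$.

{\rm(ii)} In type I (resp. II) every band is self-dual, and its invariant pairings satisfy $B^\dagger=B$ (resp. $B^\dagger=-B$).

{\rm(iii)} In type III the dual of $N(f,\ell)$ is $N(\pm f(-t),\ell)$. A self-dual band has a non-degenerate form, and taking adjoints induces a non-trivial involution of $E_N$.
\end{lemma}

\begin{proof}
(i) Duality preserves the length and reflects the center. Suppose that $p$ is fixed. The invariant pairings with $B(v_j,v_{j'})=0$ for $j+j'\neq a+b$ form a line, given by
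\[
B(v_{j+1},v_{a+b-j-1})=\eta_jB(v_j,v_{a+b-j}).
\]
This line is stable under $\dagger$. Evaluating on the middle basis vector, or on the two middle ones, shows that $\dagger$ acts on it by $s(p)$.

(ii) On $M^\vee$ the operator $t$ acts by $\kappa$ times its transpose. This identifies the dual of a band in all three types. Let $p$ be a fixed position. Define a bilinear form $B_p$ on $M_{\lfloor p\rfloor}$ by $B_p(v,w)=B(v,w)$ if $p$ is a vertex, and by $B_p(v,w)=B(xv,w)$ if $p$ is an arrow. Then $(B^\dagger)_p(v,w)=s(p)B_p(w,v)$, and $B_p$ determines $B$ when $x$ is invertible. If $\kappa=1$, then $B_p(tv,w)=B_p(v,tw)$. As $t$ is cyclic, $B_p$ is symmetric. Thus $B^\dagger=s(p)B$.

(iii) Let $B$ be a non-degenerate invariant pairing. Since $\on{End}N$ is local, one of $B\pm B^\dagger$ is non-degenerate. If $B'=B-B^\dagger$ is non-degenerate, then $B'(t\,\cdot,\cdot)$ is a non-degenerate form. Finally, the adjoint of $t$ is $-t$.
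\end{proof}

Accordingly, we call a self-dual indecomposable \emph{orthogonal} or \emph{symplectic} if the sign in (i) or (ii) is $+$ or $-$, and \emph{Hermitian} in case (iii). We call a pair $\{N,N^\vee\}$ with $N\not\cong N^\vee$ \emph{linear}. For each self-dual $N$ we fix a non-degenerate pairing $B_N$ as in the lemma.

Let $A$ be a structure over $E_N$ of rank $k$ and of the same kind as $N$. We write $N\otimes A$ for $N^k$ with the form $B_N\otimes A$. In the linear case it denotes $N^k\oplus(N^\vee)^k$ with the hyperbolic form.

\subsection{Centralisers}

\begin{lemma}\label{lem-cent}
Every pair $(V,x)$ is an orthogonal sum $\bigoplus N\otimes A_N$ over the indecomposables up to duality, and the $A_N$ are unique up to isomorphism. Over $\bF_q$ we have
\[
|\Lk^x(\bF_q)|/|K^x(\bF_q)|=\prod_N\mu_1(A_N),
\]
and the proportion of nilpotent elements among the self-adjoint endomorphisms of $(V,x)$ is $\prod_N\pi(A_N)$.
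\end{lemma}

\begin{proof}
Let $M=\bigoplus N^{k_N}$ be the underlying representation and let $\mathfrak r$ be the radical of $\on{End}M$. Write a form on $M$ in blocks and reduce modulo the radical of $\on{Hom}(M,M^\vee)$. By Lemma~\ref{lem-ind} we obtain a symmetric, alternating or Hermitian matrix over $E_N$ for each self-dual $N$, and a $k_N\times k_{N^\vee}$ matrix for each linear pair. All such families of matrices occur, and the form is non-degenerate exactly when the matrices are invertible. The group $\on{Aut}(M)/(1+\mathfrak r)=\prod GL_{k_N}(E_N)$ acts on them by change of basis.

Let $B$ be a non-degenerate form. Write $\mathfrak r=\mathfrak r^+\oplus\mathfrak r^-$ for the decomposition into self-adjoint and skew-adjoint parts. The forms with the same reduction as $B$ are the $B(h\,\cdot,\cdot)$ with $h\in1+\mathfrak r^+$. Such an $h$ has a square root in $1+\mathfrak r^+$, given by the binomial series. Hence these forms make up a single orbit of $1+\mathfrak r$. This proves the first claim.

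It also shows that $K^x\to\prod G_{A_N}$ is onto on $\bF_q$-points, with kernel of order $|\mathfrak r|/|\mathfrak r^+|=|\mathfrak r^-|$. The map $\Lk^x\to\prod\Lg_{A_N}$ is onto with kernel $\mathfrak r^-$, and the formula follows. Likewise, reduction is onto on self-adjoint elements. An endomorphism is nilpotent if and only if its reduction is, which gives the last claim.
\end{proof}

In type A the lemma holds by the Krull--Schmidt theorem. There every $N$ is linear, $N\otimes A$ means $N^k$, and all endomorphisms replace the self-adjoint ones.

\subsection{Discriminants}
Let the ground field be $\bF_q$. For an orthogonal vertex $i$ put $\omega_i(V)=\omega(B|_{V_i})$.

\begin{lemma}\label{lem-disc}
Let $V=N\otimes A$ with $A$ of rank $k$, and let $i$ be an orthogonal vertex. For a suitable choice of $B_N$ we have $\omega_i(V)=1$, with the following exceptions.

{\rm(i)} If $N$ is a segment with center $i$, then $\omega_i(V)=\omega(A)$.

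{\rm(ii)} If $N=N(f,\ell)$ is Hermitian and $\ell$ is odd, then $\omega_i(V)=(-1)^k$.

{\rm(iii)} If $N=N(f,\ell)$ is orthogonal and $\ell$ is odd, then $\omega_i(V)=\omega(\on{Tr}A)$. If there is a second orthogonal vertex $i'$, then $\omega_i(V)\omega_{i'}(V)=(\epsilon^{\deg f}\chi(f))^k$ for a sign $\epsilon$ independent of $f$, $\ell$ and $A$.
\end{lemma}

\begin{proof}
If $N$ is linear or symplectic, then $V$ has a graded Lagrangian subspace, so $V_i$ is split. If $N$ is an orthogonal segment, then $B_N$ pairs off the basis vectors of $N_i$ into hyperbolic planes. The only exception is the middle vector when the center is $i$. This gives (i).

Let $N$ be a self-dual band. For $\ell$ even, $f(t)^{\ell/2}V$ is Lagrangian. For $\ell$ odd, $L=f(t)^{(\ell+1)/2}V$ is isotropic. Passing to $L^\perp/L$ does not change $\omega_i$, so we may assume that $\ell=1$. After rescaling $B_N$, the form on $V_i=E_N^k$ is $\on{Tr}A$.

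A Hermitian form of rank one gives an anisotropic binary quadratic form over the fixed field. So (ii) follows from~\eqref{eq-tr}. In (iii) we have $i'=i+m/2$. By~\eqref{eq-x}, the map $x^{m/2}$ identifies the form on $V_{i'}$ with $\on{Tr}(\pm tA)$, where the sign is a product of some of the $\eta_j$. We conclude by~\eqref{eq-tr} and the identity $\omega(\on{Tr}A)^2=\chi_q(-1)^{k\deg f}$.
\end{proof}

\section{Commuting pairs over finite fields}\label{sec-count}

In this section we count the points of $\fC$ and $\fC^{nil}$. We assume that $q$ is odd, except in Section~\ref{ssec-sym}.

\subsection{The product formulas}
Fix $m$, and fix $\sigma$ and $s$ if the type is not A. Let $J$ be a set of orthogonal vertices, so that $|J|\leq2$. Put $\omega_J=\prod_{i\in J}\omega_i$ and
\[
Z_J=\sum_V\omega_J(V)\,q^{e(\bd)}\,\frac{|\fC(\bF_q)|}{|K(\bF_q)|}\,u^{\bd},\qquad u^{\bd}=\prod u_i^{d_i}.
\]
The sum is over the isomorphism classes of the spaces $V$ of Section~\ref{ssec-gla}. Define $Z_J^{nil}$ in the same way using $\fC^{nil}$. A space $V$ is determined by $\bd$ and by its discriminants at the orthogonal vertices. Hence, as $J$ varies, these series determine $|\fC(\bF_q)|$ and $|\fC^{nil}(\bF_q)|$ for each individual $V$.

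For a segment $N$ with center $p$, let $u^N$ be the monomial of its dimension vector. Put
\[
\Phi_N=\begin{cases}
1/(u^N;q^{-1})_\infty&\text{type A},\\
1/(u^Nu^{N^\vee};q^{-1})_\infty&p\neq\sigma p,\\
1/((u^N)^2;q^{-2})_\infty&p=\sigma p,\ s(p)=-1,\\
(1+u^N)/((u^N)^2;q^{-2})_\infty&p=\sigma p,\ s(p)=1,\ p\notin J,\\
1/(q^{-1}(u^N)^2;q^{-2})_\infty&p\in J.
\end{cases}
\]
Let $\Phi=\prod\Phi_N$, the product being over all segments in type A, and over the segments up to duality otherwise. For $\ell\geq1$ put $w=u^{\ell\delta}$ and
\[
R_\ell(b)=\begin{cases}
1/(1-qbw)&\text{type A},\\
\zeta(bw)D(bq^{-2}w^2)&\text{type I, with $J=\emptyset$ or $\ell$ even},\\
D(bw^2)&\text{types II and III, with $J=\emptyset$ or $\ell$ even},\\
D(bq^{-|J|}w^2)&J\neq\emptyset\text{ and $\ell$ odd}.
\end{cases}
\]

\begin{theorem}\label{thm-count}
We have
\[
Z_J=\Phi\prod_{\ell\geq1}R_\ell(1),\qquad Z_J^{nil}=\Phi\prod_{\ell\geq1}R_\ell(q^{-1})^{-1}.
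\]
\end{theorem}

Type A is known~\cite{Mo,BSV} and is included for comparison. For $\mathfrak{sp}_N$ the first product is $\prod_\ell(1+u^{2\ell})/(qu^{2\ell};q^{-2})_\infty$, in agreement with~\cite{FG}.

\subsection{Proof of Theorem~\ref{thm-count}}
By~\eqref{eq-conormal},
\[
Z_J=\sum_{(V,x)}\omega_J(V)\,\frac{|\Lk^x(\bF_q)|}{|K^x(\bF_q)|}\,u^{\bd},
\]
summed over isomorphism classes of pairs. By Lemma~\ref{lem-cent} this is a product over the indecomposables up to duality. By Lemmas~\ref{lem-fin}, \ref{lem-ind} and~\ref{lem-disc}, the factor of a segment $N$ is $\Phi_N$. Thus $\Phi$ counts the commuting pairs with $x$ nilpotent.

Let $R(1)$ be the part of $Z_J$ where $x$ is invertible, so that $Z_J=\Phi R(1)$. Let $R(q^{-1})$ be the part where $x$ is invertible and $y$ is nilpotent. We claim that
\begin{equation}\label{eq-R}
R(b)=\prod_{\ell\geq1}R_\ell(b)\qquad\text{for }b=1,\ q^{-1}.
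\end{equation}
If $x$ is invertible, then $y\mapsto xy$ identifies $\Lg_{-1}^x$ with the space of self-adjoint endomorphisms of $(V,x)$, or of all endomorphisms in type A. Moreover $y$ is nilpotent if and only if $xy$ is. By Lemma~\ref{lem-cent}, $R(b)$ is therefore the product over the bands of the sums in Lemma~\ref{lem-fin}, with the weights of Lemma~\ref{lem-disc}. We fix $\ell$ and multiply over the polynomials. For a polynomial of degree $d$ we write $Q=q^d$ and $\beta=b^d$.

{\bf Types A and II.} The factor of $f$ is $1/(\beta w^d;Q^{-1})_\infty$ in type A, and $1/(\beta w^{2d};Q^{-2})_\infty$ in type II. By~\eqref{eq-zeta} the products are $\prod_{j\geq0}\zeta(q^{-j}bw)=1/(1-qbw)$ and $D(bw^2)$.

{\bf Type I.} If $J=\emptyset$ or $\ell$ is even, the factor of $f$ is
\[
(1-\beta w^d)^{-1}(\beta Q^{-2}w^{2d};Q^{-2})_\infty^{-1},
\]
and the product is $\zeta(bw)D(bq^{-2}w^2)$. Now let $\ell$ be odd. If $|J|=1$, then by~\eqref{eq-tr} the factor is $1/(\beta Q^{-1}w^{2d};Q^{-2})_\infty$, and the product is $D(bq^{-1}w^2)$. If $|J|=2$, we must replace $w^d$ by $\chi(f)(\epsilon w)^d$ in the displayed factor. By~\eqref{eq-L} the product is then $D(bq^{-2}w^2)$.

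{\bf Type III.} Up to duality the polynomials $f$ correspond to the monic irreducible $g\neq t$, through the relation $f(t)\mid g(t^2)$. Let $d=\deg g$. If $\chi(g)=1$, then $g(t^2)=\pm f(t)f(-t)$ and we have a linear pair over $\bF_Q$. If $\chi(g)=-1$, then $f=g(t^2)$ is Hermitian for $\bF_{Q^2}/\bF_Q$. In both cases the factor of $g$ is
\[
\prod_{j\geq0}\big(1-\chi(g)^{j+\iota}\beta Q^{-j}w^{2d}\big)^{-1},
\]
where $\iota=1$ if $J\neq\emptyset$ and $\ell$ is odd, and $\iota=0$ otherwise. By~\eqref{eq-zeta} and~\eqref{eq-L}, only the terms with $j+\iota$ even survive in the product over $g$. We obtain $D(bq^{-\iota}w^2)$.

This proves~\eqref{eq-R}, and with it the formula for $Z_J$.

Now let $(x,y)$ be a commuting pair with $x$ nilpotent. The Fitting decomposition of $y$ is a graded, orthogonal, $x$-stable decomposition $V=V'\oplus V''$, with $y$ nilpotent on $V'$ and invertible on $V''$. The dimension vector of $V''$ is a multiple of $\delta$. By~\eqref{eq-add} it follows that $\Phi=Z_J^{nil}R'$, where $R'$ counts the pairs with $x$ nilpotent and $y$ invertible.

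Reversing the orientation of the quiver exchanges $\Lg_1$ and $\Lg_{-1}$. In types I, II and III it multiplies $s(i+\frac12)$ by $s(i)s(i+1)$, which does not change the signs of the fixed positions. Hence $R'=R(q^{-1})$ by~\eqref{eq-R}, and the theorem is proved.\qed

\begin{remark}
A nilpotent $x\in\Lg_1$ is distinguished if all elements of $\Lg_{-1}^x$ are nilpotent. As $q\to\infty$ with $J=\emptyset$, the series $\Phi$ tends to the generating function of the geometric nilpotent $K$-orbits, and $Z^{nil}_\emptyset$ tends to that of the distinguished ones. By the theorem, the latter is the former times $\prod_\ell(1-u^{\ell\delta})$ in types A and I, and times $\prod_\ell(1-u^{2\ell\delta})$ in types II and III. In types A and II this recovers the counts of distinguished orbits in~\cite[\S3]{X}.
\end{remark}

\subsection{Symmetric matrices}\label{ssec-sym}
Let $q$ be any prime power. Let $c_n$ be the number of pairs of commuting symmetric $n\times n$ matrices over $\bF_q$, and let $o_n$ be the number of $g\in GL_n(\bF_q)$ with $g^tg=1$. Put
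\begin{gather*}
S_\ell=\frac1{(1-q^{\ell+1}u^\ell)(q^{2\ell-1}u^{2\ell};q^{-2})_\infty},\qquad S=\prod_{\ell\geq1}S_\ell,\\
T=\prod_{\ell\text{ even}}S_\ell\prod_{\ell\text{ odd}}\frac1{(q^{2\ell}u^{2\ell};q^{-2})_\infty},\\
U=\prod_{i\geq1}\frac1{(1-q^{i+1}u^{2i})(q^{2i-1}u^{4i};q^{-2})_\infty(q^{2i-1}u^{4i-2};q^{-2})_\infty}.
\end{gather*}
Note that $T$ and $U$ involve only even powers of $u$.

\begin{theorem}\label{thm-sym}
Let $n\geq1$. Then $c_n/o_n$ is the coefficient of $u^n$ in
\[
\tfrac12\big(S+\chi_q(-1)^{\lfloor n/2\rfloor}T\big)\ \text{ if $q$ is odd},\qquad S-U\ \text{ if $q$ is even}.
\]
\end{theorem}

\begin{proof}
For $q$ odd we apply Theorem~\ref{thm-count} in type I with $m=1$, where $e(n)=-n$. After the substitution $u\mapsto qu$, the series $Z_\emptyset$ becomes $S$ and $Z_{\{0\}}$ becomes $T$. For $n$ even, the standard form has $\omega=\chi_q(-1)^{n/2}$. The claim follows.

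Let $q$ be even. For a finite $\bF_q[t]$-module $M$, let $\Sigma(M)$ be the space of symmetric forms for which $t$ is self-adjoint, and $\Sigma(M)^\times$ the set of non-degenerate ones. Each element of $\Sigma(M)^\times$ identifies $\Sigma(M)$ with the space of self-adjoint endomorphisms of $M$. Consider
\begin{equation}\label{eq-even}
\sum_M\frac{|\Sigma(M)^\times|\,|\Sigma(M)|}{|\on{Aut}M|}\,u^{\dim M}.
\end{equation}
Its $n$-th coefficient is the sum, over the classes of non-degenerate symmetric forms of rank $n$, of the number of commuting self-adjoint pairs divided by the number of isometries.

The sum factors over the primary components. On a primary component every form is the trace of a unique form over the residue field $\bF_Q$, $Q=q^d$. So let $M=\bigoplus_a\bF_Q[\tau]/\tau^{\lambda_a}$, with generators $v_a$. A form $B$ is given by arbitrary values
\[
B(\tau^jv_a,v_b)=B(\tau^jv_b,v_a),\qquad 0\leq j<\min(\lambda_a,\lambda_b).
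\]
Hence $|\Sigma(M)|^2=Q^{|\lambda|}|\on{End}M|$. The form is non-degenerate if and only if, for each $\ell$, the matrix of the $B(\tau^{\ell-1}v_a,v_b)$ with $\lambda_a=\lambda_b=\ell$ is invertible.

In every characteristic, the proportion of invertible matrices among the symmetric $k\times k$ matrices is $\prod_{j=1}^{\lceil k/2\rceil}(1-Q^{1-2j})$. For $k$ even the same holds among the alternating matrices~\cite{Ma}. Dividing by the proportion $(Q^{-1})_k$ among all matrices leaves $1/(Q^{-2})_{\lfloor k/2\rfloor}$. So the parts of size $\ell$ contribute the factor
\begin{equation}\label{eq-loc}
1/\big((1-z)(Q^{-2}z^2;Q^{-2})_\infty\big)
\end{equation}
with $z=Q^\ell u^{d\ell}$. By~\eqref{eq-zeta} the sum~\eqref{eq-even} equals $S$.

The function $v\mapsto B(v,v)$ is additive. Thus $B$, or equivalently its trace, is alternating if and only if $B(\tau^{2j}v_a,v_a)=0$ for all $j$ and $a$. These are $\sum\lceil\lambda_a/2\rceil$ linear conditions. They make the matrix attached to $\ell$ alternating when $\ell$ is odd, and do not restrict it when $\ell$ is even.

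Now keep only the alternating elements of $\Sigma(M)^\times$ in~\eqref{eq-even}, and put $z=Q^{\lfloor\ell/2\rfloor}u^{d\ell}$. The factor becomes~\eqref{eq-loc} for $\ell$ even and $1/(z^2;Q^{-2})_\infty$ for $\ell$ odd. The product of these factors is $U$. Finally, a non-degenerate symmetric form over $\bF_q$ that is not alternating has an orthonormal basis. So $c_n/o_n$ is the coefficient of $u^n$ in $S-U$.
\end{proof}

For instance, $c_2=q^5+q^4-q^3$ and $c_3=q^9+q^8-q^5$. The series $U$ counts commuting pairs in $\mathfrak{sp}_{2n}$ in characteristic $2$, the subject of~\cite{MY}.

\begin{corollary}
For fixed $q$ we have
\[
\lim_{n\to\infty}\frac{c_n}{q^{n(n+3)/2}}=\prod_{j\geq1}(1-q^{1-2j})^{-j}.
\]
If $q$ is odd, the number of $n\times n$ matrices $X$ over $\bF_q$ with $XX^t=X^tX$ is $q^{-n}c_n$.
\end{corollary}

\begin{proof}
The series $T$, $U$ and $(1-q^2u)S$ converge for $|u|<q^{-3/2}$. At $u=q^{-2}$ the last one takes the value $\prod_{j\geq1}(1-q^{-j})^{-1}(1-q^{1-2j})^{1-j}$. By the order formulas~\cite{Ma}, $q^{-n(n-1)/2}o_n/\gcd(2,q-1)$ tends to $\prod_{j\geq1}(1-q^{-2j})$. This gives the limit. A matrix commutes with its transpose if and only if its symmetric and skew-symmetric parts commute. So the second claim follows from~\eqref{eq-conormal}.
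\end{proof}

\section{Commuting varieties: type I}\label{sec-geo}

In this section the ground field is $\bC$ and the grading is of type I. Every fixed vertex is then orthogonal. We put $r=\min d_i$.

\begin{theorem}\label{thm-geo}
Suppose that $\Lg_1\neq0$. We have $\dim\fC=\dim\Lg_1+r$. The scheme $\fC$ is irreducible if and only if $d_i=r$ for every vertex $i\neq\sigma i$. In that case it is reduced, normal and Cohen--Macaulay.
\end{theorem}

Taking $m=2$ with both vertices fixed, we obtain the following.

\begin{corollary}
For all $a,b\geq1$, the commuting scheme of $(\mathfrak{so}_{a+b},\mathfrak{so}_a\oplus\mathfrak{so}_b)$ is an irreducible normal Cohen--Macaulay variety.
\end{corollary}

Irreducibility in the corollary is known, see~\cite{SY,PY}. The stable, locally free cases of the theorem are treated in~\cite{BPV,P,B2}. In the other irreducible cases the equations $[x,y]=0$ do not form a regular sequence. We will show that $\fC$ is instead a complete intersection inside a product of symplectic null cones and a vector space.

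\subsection{The dimension}\label{ssec-dim}
For $x\in\Lg_1$, let $\nu(x)$ be the number of distinct non-zero eigenvalues of $x^m$. We have $\nu(x)\leq r$. Consider the map on $\fC$ given by the characteristic polynomial of $x^m$. By Lemma~\ref{lem-cent}, only finitely many $K$-orbits in $\Lg_1$ have a given characteristic polynomial. So each non-empty fiber is a finite union of conormal bundles, all of dimension $\dim\Lg_1$. Therefore
\begin{equation}\label{eq-dim}
\dim\{(x,y)\in\fC\mid\nu(x)\leq j\}\leq\dim\Lg_1+j.
\end{equation}

Choose an orthogonal decomposition $V=V'\oplus V''$ in which $V''$ has dimension vector $r\delta$. Write $\Lg'_{\pm1}$ and $\Lk'$ for the spaces attached to $V'$. Some $V_i'$ is zero, so $\Lg_1'$ consists of nilpotent elements. The elements with $\nu=r$ are the conjugates of the sums $x'\oplus x''$, where $x'\in\Lg_1'$ and $x''$ is a sum of $r$ bands of dimension $\delta$ with distinct eigenvalues. By Lemma~\ref{lem-ind}, any $r$ distinct non-zero eigenvalues occur.

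Let $\fC(x')\subset\fC$ be the constructible set lying over these elements for a fixed $x'$. It has dimension $\dim\Lg_1+r$. Together with~\eqref{eq-dim}, this proves the dimension formula.

\subsection{The reducible cases}
Suppose that $d_i>r$ for some vertex $i\neq\sigma i$. If $\Lg_1'$ contains some $x'\neq0$, then $\fC(0)$ and $\fC(x')$ are disjoint constructible sets of dimension $\dim\fC$. So $\fC$ is reducible.

Suppose that $\Lg_1'=0$. Then $r\geq1$, because $\Lg_1\neq0$. At a point of $\fC(0)$ the operator $y$ preserves the Fitting decomposition of $x$. Both operators vanish on the nilpotent part, since $\Lg'_{\pm1}=0$. Hence
\[
(x,y):V_{i-1}\oplus V_{i+1}\longrightarrow V_i
\]
has rank at most $r$ on the closure of $\fC(0)$.

Neither of the arrows $i\pm\frac12$ is fixed, as this would give a non-zero summand of $\Lg'_1$. They lie in different $\sigma$-orbits, as $\sigma i\neq i$. Take $x$ in the summand of $\Lg_1$ belonging to $i-\frac12$, and $y$ in the summand of $\Lg_{-1}$ belonging to $i+\frac12$. Then $y\in[\Lk,x]^\perp$, so $(x,y)\in\fC$. For a general such pair the map above has rank $\min(d_i,d_{i-1}+d_{i+1})>r$. Thus the closure of $\fC(0)$ is a proper subset of full dimension, and $\fC$ is reducible.

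\subsection{The irreducible cases}
Suppose from now on that $d_i=r$ for all $i\neq\sigma i$. Then $\Lg_1'=0$ and $r\geq1$. We use the following result, see~\cite{KS,HJPS}.

\medskip
\emph{Let $(W,\Omega)$ be a symplectic space of dimension $2r$. For every $n$, the subscheme of $\on{Hom}(\bC^n,W)$ defined by the equations $\phi^*\Omega=0$ is integral and Cohen--Macaulay.}
\medskip

For $n\geq r$ this subscheme has dimension $rn+r(r+1)/2$, since a general $\phi$ is a surjection onto a Lagrangian subspace.

Let $I=\{i\mid d_i>r\}$. This is a set of orthogonal vertices, no two of them adjacent, and $d_{i+1}=r$ for $i\in I$. For $i\in I$, the summand of $\Lg_1\oplus\Lg_{-1}$ belonging to the arrows $i\pm\frac12$ is $\on{Hom}(V_i,W)$ with $W=V_{i+1}\oplus V_{i+1}^*$. The component of $[x,y]$ in $\mathfrak{so}(V_i)$ is $\pm\phi^*\Omega$. Let $Y_i\subset\on{Hom}(V_i,W)$ be its zero scheme.

Let $Y\subset\Lg_1\oplus\Lg_{-1}$ be defined by these equations for all $i\in I$. It is the product of the $Y_i$ and a vector space, so it is integral and Cohen--Macaulay. Let $\Lk''$ and $\Lg_1''$ be the spaces attached to $V''$. Inside $Y$, the scheme $\fC$ is cut out by
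\[
n_0=\dim\Lk''-|I|\,r(r-1)/2
\]
equations. We have
\[
\dim Y=2\dim\Lg_1-\sum_{i\in I}\Big(rd_i-\frac{r(r+1)}2\Big),\qquad \dim\Lg_1=\dim\Lg_1''+\sum_{i\in I}r(d_i-r).
\]
Since $e(r\delta)=-r$, it follows that
\[
\dim Y-n_0=\dim\Lg_1+\dim\Lg_1''-\dim\Lk''=\dim\Lg_1+r=\dim\fC.
\]
So the $n_0$ equations form a regular sequence, and $\fC$ is Cohen--Macaulay of pure dimension $\dim\Lg_1+r$.

By~\eqref{eq-dim}, the open subscheme where $\nu(x)=r$ is dense. On it we have $\Lk^x\cong\Lk'$, so the linear equations $[x,y]=0$ for $y$ have constant rank. This subscheme is therefore a vector bundle over an open subset of $\Lg_1$. It follows that $\fC$ is irreducible and generically reduced. Being Cohen--Macaulay, it is reduced.

\subsection{Normality}
By Serre's criterion it remains to show that $\fC$ is smooth in codimension one. The tangent space at $(x,y)$ has dimension $2\dim\Lg_1-\dim\Lk+\dim\Lk^{x,y}$. So $(x,y)$ is a smooth point if and only if $\dim\Lk^{x,y}=\dim\Lk'$.

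We first let $r=1$. For each $\sigma$-orbit $a$ of arrows, let $X_a=Y_i$ if $a$ is adjacent to some $i\in I$, and $X_a=\bC^2$ otherwise. Let $w_a:X_a\to\bC$ be the pairing of the $x$-component with the $y$-component. The quotient of the quiver by $\sigma$ is a path. Each factor $GL_1$ of $K$ gives an equation between non-zero multiples of two consecutive $w_a$. After rescaling, $\fC$ is thus the fiber product of the maps $w_a$.

Each $w_a$ is flat, and it is smooth outside its zero fiber by homogeneity. It is also smooth at the general point of each component of the zero fiber. Indeed, on $\bC^2$ it is $\alpha\beta$. On $Y_i\setminus0$, whose points are the pairs $(\alpha v,\beta v)$ with $v\in V_i$, it is $\alpha\beta B(v,v)$, and the quadric $B(v,v)=0$ is reduced because $d_i\geq2$. Hence the singular locus of $\fC$ is nowhere dense in the zero fiber of $\fC\to\bC$, and has codimension at least $2$.

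Now let $r$ be arbitrary, and suppose that the singular locus contains a divisor. This divisor lies in the locus $\nu\leq r-1$. By the description of the fibers in Section~\ref{ssec-dim}, it contains $\{x\}\times\Lg_{-1}^x$ for some $x$ with $\nu(x)=r-1$. We obtain a contradiction by finding a smooth point in this set.

The generalised eigenspaces of $x^m$ are mutually orthogonal, and they are preserved by $\Lk^x$ and $\Lg_{-1}^x$. One of dimension $\delta$ with non-zero eigenvalue contributes nothing to $\Lk^x$. After discarding these, two cases remain.

In the first case, what is left is a nilpotent element for the dimension vector $\bd-(r-1)\delta$. This is a grading of the same kind with $r=1$ and the same $\Lk'$. The conormal bundle of the orbit has codimension one in the corresponding commuting scheme, so it contains a smooth point by the case $r=1$. Hence $\dim\Lk^{x,y}=\dim\Lk'$ for some $y\in\Lg_{-1}^x$.

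In the second case, what is left is $V'$ together with one generalised eigenspace $M$ of dimension $2\delta$, on which $x$ is invertible. Let $p$ be a fixed position and let $B_p$ be as in the proof of Lemma~\ref{lem-ind}. Endomorphisms of $M$ correspond to operators on the orthogonal plane $(M_{\lfloor p\rfloor},B_p)$ that commute with $t$, and this correspondence preserves adjoints. There is a non-scalar self-adjoint operator $h$ commuting with $t$: we take $h=t$ if $t$ is not scalar, and any non-scalar self-adjoint $h$ otherwise. Put $y=x^{-1}h$ on $M$, and $y=0$ on the other generalised eigenspaces. An operator on the plane that commutes with $h$ is a polynomial in $h$, hence self-adjoint. Thus $M$ contributes nothing to $\Lk^{x,y}$, and $(x,y)$ is a smooth point. This finishes the proof of Theorem~\ref{thm-geo}.\qed

\end{document}
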